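\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Const}[Thm]{Construction}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Galaxies by explicit blow ups]{Galaxies of Calabi-Yau degenerations\\ by explicit blow ups}
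\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Odaka's theorem that every degenerating family of klt Calabi-Yau varieties has a galaxy which maps onto the essential skeleton, contains an open Calabi-Yau variety over each rational point, and is dominated by the Huber adification. From a single dlt minimal model, we obtain the whole projective system by blowing up explicit ideals with two local generators. No further minimal model program is run, and no flops are used.
\end{abstract}

\maketitle

\section{Introduction}

Ramified base change breaks the minimal degenerations of a Calabi-Yau variety into more and more components. Odaka \cite{Od} introduced their projective limit, the \emph{galaxy}, and placed it between the Huber adic space and the essential skeleton of Kontsevich-Soibelman \cite{KS}. The purpose of this paper is to give a simpler proof of his structure theorem.

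\subsection{Summary}

\subsubsection*{Contents of \S\ref{model.sec} (Galaxy models)}
The idea is already visible for curves.

\begin{Ex}[Elliptic curves]
Consider a node $z_0z_1=t$ of a semistable degeneration of elliptic curves. After adjoining $t^{1/N}$, we get the minimal resolution by blowing up all the ideals $(z_0,t^{q})$ with $q\in[0,1]\cap\frac1N\Z$. Hence, at a point of the projective limit lying over the node, one of $z_0$ and $t^q$ divides the other for every rational $q\in[0,1]$. This is a Dedekind cut. The real number it defines is the image of the point in the edge $[0,1]$ of the skeleton.
\end{Ex}

In \S\ref{model.sec} we show that blow ups of the same kind produce dlt minimal models in every dimension. Over the simple normal crossing (snc) locus this is a classical toric computation. A dimension count then shows that no new divisor appears over the complement of that locus.

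\subsubsection*{Contents of \S\ref{str.sec} (Structure of the galaxy)}
We deduce the following theorem. Galaxies are recalled in Definition \ref{galaxy.def}.

\begin{Thm}[cf.\ {\cite[Theorem 1.2]{Od}}]\label{main}
Let $\X^*\to\Delta^*$ be a projective family of klt Calabi-Yau varieties, with generic fiber $\X_\eta$ and essential skeleton $B$. Over the Puiseux series field $k((t^\Q))$, it has a galaxy model $\X_\infty$ whose central fiber $X_\infty$ satisfies the following.
\begin{enumerate}
\item Each $x\in X_\infty$ is a specialization of the center of exactly one valuation $f_{tr}(x)\in B$. The resulting canonical map $f_{tr}\colon X_\infty\to B$ is continuous and surjective.
\item For each rational point $a\in B(\Q)$, the fiber $f_{tr}^{-1}(a)$ contains an open Calabi-Yau variety $U(a)$ as a dense open subset. Up to log crepant birational maps, $U(a)$ does not depend on the choice of models. If $k=\C$, then $f_{tr}$ is also continuous and surjective on $X_\infty^{an}$, and $U(a)^{an}$ is open and dense in the fiber over $a$.
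\item There is a continuous surjective map $(\X_\eta\otimes k((t^\Q)))^{ad}\to X_\infty$ from the Huber adification.
\end{enumerate}
\end{Thm}

As in \cite[\S2.1]{Od}, we take $B$ after a finite base change which provides a dlt minimal model with reduced central fiber. Remark \ref{descent} treats the skeleton over the original base.

\begin{Cor}[cf.\ {\cite[Corollary 1.3]{Od}}]\label{decomp}
The galaxy $X_\infty=\varprojlim X_N$ is the disjoint union of the dense open subset $\bigsqcup_{a\in B(\Q)}U(a)$ and the projective limit of the non-klt loci of the $X_N$.
\end{Cor}

\subsubsection*{On the appendix}
By definition, any galaxy requires one dlt minimal model to start from. Its existence is known, but is usually stated for $\Q$-factorial fibers \cite[Theorem 2]{KNX}. Appendix \ref{app} derives it from the standard minimal model program (MMP) without that assumption.

\subsection{Some background and comparison}

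The closest earlier work is \cite{Od}, and we know of no other proof of Theorem \ref{main}. There, each new model is built by a toroidal resolution and a further relative MMP, following \cite[\S4]{ops}. Different minimal models are compared by Kawamata's theorem on flops, and (iii) goes through the Zariski-Riemann space of all models.

Here the repeated MMP is replaced by formula \eqref{ideal}, the flops by a comparison of two pluricanonical forms, and the Zariski-Riemann space by the choice of one valuation ring. We keep Odaka's idea of finding $f_{tr}(x)$ in a nested sequence of simplices. That these simplices shrink to a point is not automatic (Remark \ref{thin}), but for our models it can be read off from \eqref{ideal}.

Several ingredients are classical. The subdivision goes back to Freudenthal \cite{Fre} and \cite[Chapter III]{KKMS}, and appears for toric degenerations in \cite[\S2.6]{Od}. Hartl \cite{Har} resolves base changes of semistable models by explicit blow ups. Toroidal modifications are extended beyond the snc locus in \cite[Proposition 37]{dFKX}, by means of the MMP. Limits over subdivisions also occur in the adic tropicalization of Foster-Payne \cite{FP}. Our description of $f_{tr}$ is modelled on the separated quotient of an adic space \cite{FK}.

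\subsection{Notation and conventions}

As in \cite{Od}, the field $k$ is algebraically closed of characteristic $0$, $\Delta\ni0$ is the germ of a smooth $k$-curve, and $\Delta^*=\Delta\setminus\{0\}$. The geometric generic fiber of our family is a projective klt variety of dimension $n$ with $K\equiv0$, so that $K\sim_\Q0$ by \cite[V.4.9]{Nak}. Fix a uniformizer $t$ of $R=\OO_{\Delta,0}$ and put
\[
R_N=R[t^{1/N}]\subset R_\infty=k[[t^\Q]]=\bigcup_N k[[t^{1/N}]].
\]
Positive integers are ordered by divisibility. Models over $R_N$ are normal, flat and projective. We write $X,Y,\dots$ for the scheme-theoretic central fibers of $\X,\Y,\dots$. Real valuations are normalized by $v(t)=1$. An \emph{open Calabi-Yau variety} is $E\setminus\partial E$ for a projective dlt pair $(E,\partial E)$ with $K_E+\partial E\sim_\Q0$, where $\partial E$ is reduced and possibly empty.

\section{Degenerations and their explicit limit}\label{model.sec}

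\subsection{Review of dlt minimal models}

A model $\Y$ is a \emph{dlt minimal model} if $(\Y,Y)$ is dlt and $K_\Y+Y\sim_\Q0$. Recall that dlt means log canonical (lc), and snc at the generic point of each lc center. In particular $Y$ is reduced. We use three standard facts.

\smallskip
\noindent\textbf{(F1) Strata} (\cite[\S3.9]{Fjn}, \cite[Theorem 4.16]{Kol}, \cite[Definition 8]{dFKX}).
The connected components of an intersection of $r+1$ components of $Y$ are normal and irreducible of dimension $n-r$. These \emph{strata} are exactly the lc centers of $(\Y,Y)$. Thus each point of $Y$ lies on a smallest stratum. For a component $E$, adjunction gives a dlt pair $(E,\partial E)$ with $K_E+\partial E=(K_\Y+Y)|_E$. Since $Y$ is Cartier, $\partial E$ is just the reduced intersection of $E$ with the other components. So the \emph{open stratum} $E\setminus\partial E$ is an open Calabi-Yau variety.

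\smallskip
\noindent\textbf{(F2) Skeleta.}
For a stratum $S$, the valuations which are monomial with respect to $Y$ at the generic point of $S$ form a compact simplex $\sigma_S$. Its barycentric coordinates are the weights, up to a common rational factor. Its faces are the $\sigma_{S'}$ with $S'\supset S$, and its interior points are centered at the generic point of $S$. The rational points of $\Sk(\Y)=\bigcup_S\sigma_S$ are exactly the lc places of $(\Y,Y)$. Moreover, $\Sk(\Y)$ is the essential skeleton \cite[Theorem 3.3.3]{NX}. For singular generic fibers this is the usual definition (cf.\ \cite[\S5]{BJ}, \cite[\S2]{BL}).

\smallskip
\noindent\textbf{(F3) Covers} (\cite[proof of Proposition 5.20]{KM}).
Let $\pi\colon\Y'\to\Y$ be proper, surjective and generically finite. Suppose that pulling back forms gives $K_{\Y'}+Y'=\pi^*(K_\Y+Y)$. Then the log discrepancy of a divisor over $(\Y',Y')$ is a positive multiple of that of the induced divisor over $(\Y,Y)$.

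\begin{Def}[{\cite[\S2.3]{Od}}]\label{galaxy.def}
Let $\Y$ and $\Y'$ be dlt minimal models over $R_N$ and $R_M$, with $N\mid M$. A morphism of models $\Y'\to\Y\otimes R_M$ is \emph{admissibly dominating} if it is toroidal over the snc locus of $(\Y,Y)$. For polarized models, one also asks that the polarizations agree over the open strata.

Take a sequence of dlt minimal models $\Y_i$ over $R_{N_i}$, each admissibly dominating the previous one, such that every positive integer divides $N_i$ for $i\gg0$. The locally ringed space $\varprojlim(\Y_i\otimes R_\infty)$ is a \emph{galaxy model}. Its central fiber $\varprojlim Y_i$ is a \emph{galaxy}. For $k=\C$, its analytification is $\varprojlim Y_i^{an}$.
\end{Def}

\subsection{Subdivision by blowing up}

After a finite base change, we fix a dlt minimal model $\X$ over $R$ such that the components $D_1,\dots,D_\ell$ of $X$ are $\Q$-Cartier (Proposition \ref{start}). Put $B=\Sk(\X)$, and choose $m>0$ such that all $mD_i$ are Cartier.

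\begin{Const}
For an interval $I=\{i,i+1,\dots,j\}\subset\{1,\dots,\ell\}$, put $D_I=D_i+\dots+D_j$. Let $\X_N$ be the normalized blow up of $\X\otimes R_N$ along the product of all the ideals
\begin{equation}\label{ideal}
\OO(-mD_I)+(t^{mq}),\qquad I\text{ an interval},\quad q\in[0,1]\cap\tfrac1N\Z .
\end{equation}
Write $\pi\colon\X_N\to\X$ for the projection. Note that $\X_1=\X$.
\end{Const}

Let $h_I$ be a local equation of $mD_I$. Locally over $\X$, the model $\X_N$ is the normalized closure of the graph of the map to a product of projective lines given by the functions $g_{I,q}=h_I/t^{mq}$. In particular,
\begin{equation}\label{cut}
\text{at each point of $\X_N$, one of $g_{I,q}$ and $g_{I,q}^{-1}$ is regular.}
\end{equation}

\begin{Prop}\label{subdiv}
Each $\X_N$ is a dlt minimal model. Restriction of valuations is a homeomorphism $\Sk(\X_N)\to B$, which takes the vertices onto the points with coordinates in $\frac1N\Z$. Each $v\in B$ has only one extension to $k(\X_N)$.
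\end{Prop}

\begin{proof}
\emph{Step 1 (Over the snc locus).}
Let $p\in X$ be an snc point lying on exactly $r+1$ components. Choose equations $z_0,\dots,z_r$ of these components, in their given order, with $z_0\cdots z_r=t$. They define a smooth morphism from a neighborhood of $p$ to $\A^{r+1}$. Over this neighborhood, $\X\otimes R_N$ is the pullback of
\[
T=\{z_0\cdots z_r=s^N\},\qquad s=t^{1/N}.
\]
This is the toric variety of the cone over $\sigma=\{w\in\R_{\ge0}^{r+1}\mid\sum w_i=1\}$, where the lattice points of height one are the points of $\sigma\cap\frac1N\Z^{r+1}$. Blow up and normalization commute with smooth base change. Hence $\X_N$ is the pullback of the toric variety $T_N$ obtained by cutting $\sigma$ along all the hyperplanes $w_i+\dots+w_j\in\frac1N\Z$.

Use the integral coordinates $u_j=N(w_0+\dots+w_{j-1})$, $1\le j\le r$. The hyperplanes become $u_j\in\Z$ and $u_i-u_j\in\Z$, and they include the facets of $\sigma$. A chamber is specified by the integer parts of the $u_j$ and the order of their fractional parts. Up to an integral translation and a permutation, it is the unimodular simplex $0\le u_1\le\dots\le u_r\le1$. So $T_N$ is smooth and $\operatorname{div}(s)$ is its reduced toric boundary. Also, $\bigwedge_i dz_i/z_i$ pulls back to a generator of the log canonical bundle of $T_N$. Therefore, over the snc locus of $(\X,X)$, the divisor $X_N$ is reduced, the pair $(\X_N,X_N)$ is snc, and
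\begin{equation}\label{crepant}
K_{\X_N}+X_N=\pi^*(K_\X+X).
\end{equation}

\emph{Step 2 (Dimension count).}
Let $E$ be a component of $X_N$, and let $p\in X$ be the image of its generic point. We claim that $p$ is the generic point of a stratum, and so is an snc point.

Suppose $p$ lies on exactly $r+1$ of the $D_i$. Choose local equations $h_0,\dots,h_r$ of their $m$-th multiples with $h_0\cdots h_r=t^m$, and take the $h_I$ to be products of these. All the $g_{I,q}$ then lie in the multiplicative group generated by the $r+1$ elements $h_1,\dots,h_r,t^{1/N}$. Since $\ord_E(t)>0$, the kernel of $\ord_E$ on this group has rank at most $r$. By the graph description of $\X_N$, the field $k(E)$ is finite over the field generated by $k(p)$ and the residues of those $g_{I,q}$ which lie in this kernel. Hence
\[
n=\dim E\le\dim\overline{\{p\}}+r .
\]
As $p$ lies on a stratum of dimension $n-r$, the claim follows.

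\emph{Step 3 (The dlt property).}
By Steps 1 and 2, $X_N$ is reduced and \eqref{crepant} holds at all its generic points. Away from $X_N$ the map $\pi$ is \'etale. So \eqref{crepant} holds everywhere, and $K_{\X_N}+X_N\sim_\Q0$. By (F3), the pair $(\X_N,X_N)$ is lc and each of its lc centers dominates a stratum of $X$. By Step 1, it is snc at the generic point of such a center. Thus it is dlt.

\emph{Step 4 (The skeleton).}
By (F2) and (F3), restriction maps the rational points of $\Sk(\X_N)$ into $B$. By continuity it maps all of $\Sk(\X_N)$ into $B$.

Apply Step 1 to the generic point $p$ of a stratum $S$, identifying $\sigma$ with $\sigma_S$. The fiber $\pi^{-1}(p)$ is the base change to $k(p)$ of the fiber of $T_N$ over $0\in\A^{r+1}$. So the strata of $X_N$ dominating $S$ correspond to the torus orbits in that fiber, that is, to the open cells in the interior of $\sigma$. The map $v\mapsto(v(z_i))_i$ identifies the open simplex of such a stratum with its open cell. These cells partition the interior of $\sigma_S$, and by Step 3 every stratum of $X_N$ arises from some $S$. Hence $\Sk(\X_N)\to B$ is a continuous bijection of compact Hausdorff spaces, with the stated vertices.

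Finally, the Galois group of $k(\X_N)/k(\X)$ permutes the extensions of $v$ transitively. It preserves the ideals \eqref{ideal}, hence $\Sk(\X_N)$. So all extensions lie in $\Sk(\X_N)$, and there is only one.
\end{proof}

\subsection{The galaxy model}

\begin{Prop}\label{tower}
For $N\mid M$ there is an admissibly dominating morphism $\X_M\to\X_N\otimes R_M$, which is an isomorphism over a neighborhood of each open stratum. Hence $\X_\infty=\varprojlim_N(\X_N\otimes R_\infty)$ is a galaxy model, presented by $N_i=i!$.
\end{Prop}

\begin{proof}
The scheme $\X_N\otimes R_M$ is normal, since its generic fiber is normal and its central fiber is reduced. The list \eqref{ideal} for $M$ contains the list for $N$. So $\X_M$ is the normalized blow up of $\X_N\otimes R_M$ along the product $\mathfrak a$ of the ideals $(h_I,t^{mq})$ with $q\in[0,1]\cap\frac1M\Z$.

On $\X_N$, the function $h_I$ vanishes only along $X_N$. On the snc locus it is therefore a unit times a monomial, so the blow up is toroidal there. Near an open stratum it is a unit times a power of $t^{1/N}$. There $\mathfrak a$ is generated by a power of $t^{1/M}$, so nothing is blown up.
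\end{proof}

Polarizations can be carried along the sequence $N_i$. Pull back a high power of the polarization, twist it by the invertible sheaf $\mathfrak a\OO_{\X_M}$, and rescale. This gives an ample $\Q$-line bundle, unchanged over $\Delta^*$ and over the open strata.

\section{Structure of the galaxy}\label{str.sec}

Let $p_N\colon X_\infty\to X_N$, $x\mapsto x_N$, be the projections. The preimages of open subsets under the $p_N$ form a basis of the topology. We identify each $\Sk(\X_N)$ with $B$.

\subsection{Relation with the essential skeleton}

\begin{proof}[Proof of Theorem \ref{main} (i)]
The centers of $v\in B$ on the models $\X_N$ form a point $c(v)\in X_\infty$. The closure $Z_N(v)$ of $c(v)_N$ is a stratum of $X_N$. For $x\in X_\infty$, put
\[
\sigma_N(x)=\{v\in B\mid x_N\in Z_N(v)\}.
\]
This is the simplex of the smallest stratum through $x_N$. For $N\mid M$ we have $\sigma_M(x)\subset\sigma_N(x)$, because $Z_M(v)$ maps into $Z_N(v)$. By compactness, $\bigcap_N\sigma_N(x)$ is not empty. It consists of those $v$ for which $c(v)$ specializes to $x$.

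Let $v,v'$ be two such points. Both are nonnegative on every $\OO_{\X_N,x_N}$. By \eqref{cut} with $I=\{i\}$, no rational number $q$ lies strictly between $v(D_i)$ and $v'(D_i)$. So $v(D_i)=v'(D_i)$ for all $i$. These are the barycentric coordinates on $\sigma_1(x)$, and thus $v=v'$.

This defines $f_{tr}$, and it is surjective because $f_{tr}(c(v))=v$. Let $C\subset B$ be closed. By compactness, $f_{tr}(x)\in C$ if and only if every $\sigma_N(x)$ meets $C$. In other words,
\begin{equation}\label{preimage}
f_{tr}^{-1}(C)=\bigcap_N p_N^{-1}\Bigl(\bigcup_{v\in C}Z_N(v)\Bigr).
\end{equation}
Each $X_N$ has finitely many strata, so this set is closed.
\end{proof}

\subsection{Fibers over rational points}

\begin{proof}[Proof of Theorem \ref{main} (ii) and Corollary \ref{decomp}]
\emph{Step 1 (The open subset).}
Choose $N$ such that the coordinates of $a$ lie in $\frac1N\Z$. For $N\mid M$, the point $a$ is a vertex of $\Sk(\X_M)$, so $E_M=Z_M(a)$ is a component of $X_M$. Let $U_M$ be its open stratum. By \eqref{preimage}, we have $f_{tr}^{-1}(a)=\varprojlim E_M$.

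By Proposition \ref{tower}, the preimage of $U_N$ in $X_M$ is an open subset of $U_M$, isomorphic to $U_N$. It is all of $U_M$. Indeed, let $y\in U_M$ have image $y_N\in E_N$. The functions $g_{\{i\},a(D_i)}$ are units at $y$, hence at $y_N$ by \eqref{cut}. So the vertex of any component through $y_N$ has the same coordinates as $a$, in the same simplex of $\Sk(\X)$. Thus $E_N$ is the only such component.

It follows that $U(a)=p_N^{-1}(U_N)\simeq U_N$ is independent of $N$ and open in $X_\infty$. It is an open Calabi-Yau variety by (F1). It is dense in $\varprojlim E_M$, since its image $U_M$ is dense in each $E_M$. Every open stratum of every $X_N$ arises in this way, and the complement of the open strata is the non-klt locus. This proves Corollary \ref{decomp}.

For $k=\C$, the same argument gives openness and density in the analytic topology. The composite $X_\infty^{an}\to X_\infty\to B$ is continuous. Its image is compact and contains $B(\Q)$, so it is surjective.

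\emph{Step 2 (Uniqueness).}
Let $\Y$ be any dlt minimal model over a finite cover of $\Delta$, and let $F$ be a component of $Y$ inducing $a$. Put $E=E_N$. Base change $\X_N$ and $\Y$ to a common cover, which leaves their central fibers unchanged. By the last assertion of Proposition \ref{subdiv}, the valuation of $F$ is centered at the generic point of $E$. So the two models have the same discrete valuation ring at the generic points of $E$ and $F$, and we get a birational map $E\dashrightarrow F$.

For sufficiently divisible $d$, choose a generating relative $d$-canonical form on each model. Their ratio is invertible on the projective generic fiber, so it comes from the base. It is a unit on the base, because both forms generate at the common generic point. Hence their restrictions to $E$ and $F$ agree up to a factor in $k^*$. By adjunction, these restrictions have divisors $-d\,\partial E$ and $-d\,\partial F$. So $(E,\partial E)\dashrightarrow(F,\partial F)$ is log crepant.
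\end{proof}

In particular, since $\bigsqcup_a U(a)$ is dense and $B$ is Hausdorff, $f_{tr}$ is the only continuous map which sends each $U(a)$ to $a$.

\subsection{Relation with the Huber adification}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Put $G=\X_\eta\otimes k((t^\Q))$. As $G$ is proper, $G^{ad}$ is the adic generic fiber of the $t$-adic completion of each $\X_N\otimes R_\infty$ \cite[\S1.9]{Hub}. A point of $G^{ad}$ is a point $y\in G$ with a valuation ring $W\supset R_\infty$ of $k(y)$ such that $\bigcap_jt^jW=0$. The specialization map $G^{ad}\to X_N$ sends it to the center of $W$, and is continuous (\emph{loc.\ cit.}). These maps are compatible, so they define a continuous map $G^{ad}\to X_\infty$.

Let $x\in X_\infty$. The stalk $\OO_{\X_\infty,x}=\varinjlim\OO_{\X_N\otimes R_\infty,\,x_N}$ is a local domain, so it is dominated by a valuation ring $V$. The ideal $\mathfrak p=\bigcap_jt^jV$ is prime and does not contain $t$. The compatible morphisms $\Spec(V/\mathfrak p)\to\X_N\otimes R_\infty$ send the closed point to $x_N$, and the generic point to one point $y\in G$. Then $(y,\,k(y)\cap V/\mathfrak p)$ is a point of $G^{ad}$ over $x$.
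\end{proof}

We end with two remarks on the scope of the theorem.

\begin{Rem}[The original base]\label{descent}
Suppose that a base change of degree $e$ was needed to obtain $\X$. The essential skeleton over the original base is then the quotient $B/\mu_e$ by the Galois group of the completed base fields (cf.\ (F3) and \cite[\S5]{BJ}). The composite $X_\infty\to B/\mu_e$ is continuous and surjective. Its fiber over a rational point is a finite disjoint union of fibers $f_{tr}^{-1}(a)$, in which the union of the corresponding $U(a)$ is open and dense.
\end{Rem}

\begin{Rem}[Other galaxies]\label{thin}
The proof of (iii) applies to every galaxy model. The proof of (i) applies whenever the nested simplices shrink to points. This shrinking is asserted for every galaxy model in \cite[\S2.5]{Od}, but it does not follow from Definition \ref{galaxy.def}.

For instance, take an snc minimal degeneration of abelian surfaces whose skeleton has a triangle of diameter $>\delta>0$. For large $M$, the interior of this triangle contains a primitive $\frac1M$-lattice segment of length $>\delta$. Star subdivide at its two ends, and then at all other $\frac1M$-lattice points. The resulting triangulation is projective and has the segment as an edge. It is unimodular, since the dimension is two. So it gives an admissibly dominating snc minimal model, with a triangle of diameter $>\delta$ inside the old one.

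Repeating this with sufficiently divisible $M$ gives a galaxy, in which the triple points of the nested triangles form a point $x$. For any choice of vertices $a_i$ of these triangles, $c(a_i)$ converges to $x$. Since the diameters stay above $\delta$, no continuous map to $B$ sends every $U(a)$ to $a$. This does not affect Theorem \ref{main}, which, like \cite[Theorem 1.2]{Od}, is an existence statement.
\end{Rem}

\appendix

\section{The initial dlt minimal model}\label{app}

The argument below is a small variation of \cite[\S2]{KNX}. Besides semistable reduction, it uses two results on klt pairs projective over a base.
\begin{itemize}
\item If the log canonical divisor is relatively big, then the log canonical model exists \cite[Theorem 1.2]{BCHM}. Consequently, $\bigoplus_{j\ge0}\OO(jD)$ is finitely generated for every Weil divisor $D$ on a klt variety \cite[Exercise 90]{KolEx}.
\item If the pair is $\Q$-factorial and has a good minimal model over a dense open subset of the base, then the MMP with ample scaling ends with a good minimal model \cite[Theorem 1.1, Corollary 2.9]{HX}.
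\end{itemize}

\begin{Prop}\label{start}
After a finite base change, $\X^*$ has a dlt minimal model. Every dlt minimal model is dominated by one whose central fiber has $\Q$-Cartier components.
\end{Prop}

\begin{proof}
Let $L$ be an ample divisor on $\X_\eta$. Take a projective log resolution of $\X_\eta$ which carries a relatively ample exceptional divisor. By semistable reduction (\cite{KKMS}, \cite[\S2]{KNX}), after a finite base change it extends to a smooth $\Y$, projective over $\Delta$, with $Y+\mathcal F$ reduced and snc. Here $\mathcal F$ is the closure of the exceptional divisor. There is a very ample effective divisor $H$ on $\Y$ whose pushforward to $\X_\eta$ is linearly equivalent to a multiple of $L$.

Since $\X_\eta$ is klt, for small rational $\delta>0$ the divisor $K_\Y+(1-\delta)\mathcal F$ is, on the generic fiber, $\Q$-linearly equivalent to an effective divisor with support $\mathcal F_\eta$. A small $\Q$-factorialization of $\X_\eta$ is thus a good minimal model there. So the MMP over $\Delta$ ends with a $\Q$-factorial good minimal model $\W$. The horizontal divisors which it contracts are exactly the components of $\mathcal F$ \cite[Lemma 2.4]{HX}. Hence $\W_\eta$ and $\X_\eta$ are isomorphic in codimension one. The divisor $K_\W$ is semiample and trivial on $\W_\eta$, so $K_\W\sim_\Q0$.

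As $Y\sim0$, this MMP is also one for the dlt pair $(\Y,Y+(1-\delta)\mathcal F)$. So $(\W,W)$ is dlt, and all its lc centers meet the open set $\W^\circ$ on which $\W\dashrightarrow\Y$ is an isomorphism \cite[Lemma 3.38]{KM}.

Let $H'$ be the transform of $H$ on $\W$. Let $\X=\Proj\bigoplus_jH^0(\W,jH')$ be the log canonical model of the klt pair $(\W,\epsilon H')$, $0<\epsilon\ll1$. Its generic fiber is $\X_\eta$, and its polarization extends a multiple of $L$. The map $\W\dashrightarrow\X$ extracts no divisor. So $X$ is reduced, $K_\X+X\sim_\Q0$, and the map is log crepant. It is an open immersion on $\W^\circ$, because the sections of $H$ already embed $\W^\circ$. Hence $(\X,X)$ is snc at the generic points of its lc centers, and is dlt.

For the second assertion, let $\X$ be any dlt minimal model and $D$ a component of $X$. Since $\X$ is klt, $\Proj_\X\bigoplus_j\OO(jD)\to\X$ is a small projective modification on which the transform of $D$ is $\Q$-Cartier \cite[Lemma 6.2]{KM}. It is an isomorphism over $\Delta^*$ and over the snc locus. Being small, it is log crepant, so it is again a dlt minimal model. Apply this to each component in turn.
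\end{proof}

\end{document}
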